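# A short proof of the bi-Hölder regularity of two-dimensional almost minimal sets, with no Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** David proved that a two-dimensional almost minimal set in $\mathbb R^n$ whose gauge satisfies a Dini condition is locally bi-Hölder equivalent to a minimal cone. We give a short proof from textbook results. It includes the Ahlfors regularity, rectifiability, compactness and Reifenberg-type theorems that it needs, and it works for every gauge tending to zero. We also recover David's classification of Mumford–Shah minimal sets in $\mathbb R^3$.

## 1. Introduction

Throughout, $n\ge3$, $H$ is two-dimensional Hausdorff measure, $B(x,r)$ is a closed ball, and $B_r=B(0,r)$. Constants $C$ depend only on $n$. We write "$A=A'$ on $B$" for $A\cap B=A'\cap B$. A *Y* is a union of three half-planes meeting at $120^\circ$ along a line, its *spine*.

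We use the definitions of [D09]. A *gauge* is a nondecreasing function $h:(0,\infty)\to[0,\infty]$ with $h(0+)=0$. Let $E$ be relatively closed in an open set $U\subset\mathbb R^n$, with locally finite measure. It is *reduced* if it is the support of $H|_E$ in $U$. It is *almost minimal* if
$$H(E\cap W_1)\le H(\varphi_1(E\cap W_1))+h(\delta)\delta^2,\qquad W_t=\{\varphi_t\ne \mathrm{id}\},\tag{1}$$
for every homotopy $\varphi_t:U\to U$ from the identity to a Lipschitz map $\varphi_1$ such that $\bigcup_t(W_t\cup\varphi_t(W_t))$ is relatively compact in $U$ and has diameter less than $\delta$.

A cone $Z$ of locally finite measure is *minimal* if $H(Z\setminus\varphi(Z))\le H(\varphi(Z)\setminus Z)$ for every Lipschitz $\varphi$ equal to the identity outside a compact set.

**Theorem A.** *Let $E$ be a reduced almost minimal set with any gauge, and let $x_0\in E$. Then $E$ has a density at $x_0$, and every blow-up limit of $E$ at $x_0$ is a reduced minimal cone. For every $\tau\in(0,1)$ and all sufficiently small $r$, there are such a blow-up limit $Z$ and a homeomorphism $f$ of $\mathbb R^n$ with $f(Z)=(E-x_0)/r$ on $B_3$ and, for all $x,y$ and $d=|x-y|$,*
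$$|f(x)-x|\le\tau,\qquad (1-\tau)\min(d,d^{1+\tau})\le|f(x)-f(y)|\le(1+\tau)\max(d,d^{1-\tau}).\tag{2}$$

This contains the main theorem of [D09], Theorem 16.1, which assumes $\int_0h(t)\,dt/t<\infty$. David remarks there that he does not know whether this condition is sharp. Theorem A shows that it can be dropped.

(The Hölder inequality is printed in [D09, (15.7)] without the min and max. It needs a normalization, since for small $\tau$ and $d$ near 4 its two bounds are incompatible. Inequality (2) gives it verbatim for $d\le1$, and on all of $B_2$ when distances are divided by the diameter 4.)

In Section 7 we also deduce Theorem 1.9 of [D09].

### Previous work

Taylor [Ta], building on Almgren [Al], proved $C^1$ regularity in $\mathbb R^3$ under stronger conditions on the gauge. David's proof of the bi-Hölder theorem takes most of the 182 pages of [D09], and also relies on [DS], [D03] and [DDT]. See [D13] for an exposition.

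The preliminary theory was revisited in [D18], [Fa] and [La]. The parametrization theorem of [DDT] was extended to finite families of polyhedral cones in [LZ], by induction on strata. The results of [S93] and [CES] concern varifolds with bounded mean curvature, which almost minimal sets need not have. For almost minimizers of perimeter, bi-Hölder regularity at flat points without a Dini condition is due to Ambrosio and Paolini [AP].

### What is new

Besides the removal of the Dini condition, there are four simplifications.

1. One explicit coordinatewise deformation gives both Ahlfors bounds and rectifiability (Section 2). Uniform rectifiability is not needed.
2. We never prove that general limits are minimal. They are stationary, and minimality is needed only for polyhedral limits, where a retraction proves it. This lets Sections 3 and 4 replace Sections 3, 6–14 and 17 of [D09].
3. Sard's theorem replaces almost monotonicity (Section 5).
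4. The homeomorphism is built by averaging ambient charts (Section 6). All strata and the complement are treated at once, with no extension step. This replaces [DDT].

Several ingredients adapt known ideas. The deformation is a variant of that of Federer and Fleming, with a random grid as in [Wh]. Stationary limit measures appear in [DGM], and the projection argument in Lemma 3 is standard [DS, Fa]. The parity obstruction in Lemma 4 occurs in [S93] and [D09], and Lemma 5(a) is close to [AA]. The use of Sard's theorem resembles a standard argument for Lyapunov functions [Be]. The scale-by-scale scheme goes back to Reifenberg [Re]; see also [CC].

### Results used without proof

- A measurable set of locally finite measure has upper density at least $1/4$ at $H$-almost all of its points, and density $0$ at $H$-almost all other points [Ma, 6.2].
- Almost every orthogonal projection to a plane of a purely unrectifiable set of finite measure is null (Besicovitch–Federer [Ma, 18.1]).
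- A stationary varifold with positive density almost everywhere is rectifiable (Allard [S83, §42]).
- A stationary varifold of multiplicity one, with mass ratio close enough to 1 in a ball centered on its support, is in a smaller ball a smooth graph with uniform estimates (Allard [S83, §24]).

We also use Sard's theorem, invariance of domain, Lipschitz extension, and the fact that compact polyhedra are Lipschitz neighborhood retracts.

## 2. Ahlfors regularity and rectifiability

Call a reduced, relatively closed set $E$ of locally finite measure *$\varepsilon$-minimal* in an open set $\Omega$ if
$$H(E\cap B)\le H(\varphi(E\cap B))+\varepsilon r^2\tag{3}$$
for every ball $B=B(x,r)\subset\Omega$ and every Lipschitz $\varphi:\mathbb R^n\to\mathbb R^n$ equal to the identity outside $B$. We use (1) only through the next lemma.

**Lemma 1.** *A reduced almost minimal set is $9h(3\rho)$-minimal in every open ball $\Omega\subset U$ of radius $\rho$.*

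*Proof.* Composing $\varphi|_B$ with the nearest point projection to $B$, we may assume $\varphi(B)\subset B$. Take a slightly larger concentric ball $B'$, a cutoff $\chi$ equal to 1 on $B$ and 0 outside $B'$, and a unit vector $v$. For all but countably many $s$, the map $\varphi+s\chi v$ moves almost every point of $E\cap B$. For small such $s$, (1) with the straight-line homotopy gives
$$H(E\cap B)\le H(\varphi(E\cap B))+4H(E\cap B'\setminus B)+9h(3r)r^2 .$$
Let $B'$ decrease to $B$. ∎

**Lemma 2.** *There are $\varepsilon_0,\kappa>0$, depending only on $n$, such that every $\varepsilon_0$-minimal set $E$ in $\Omega$ is rectifiable and satisfies the following. If $B(x,2r)\subset\Omega$, then $H(E\cap B(x,r))\le Cr^2$. If also $x\in E$, then $H(E\cap B(x,r))\ge\kappa r^2$.*

*Proof.* Let $m(t)=H(E\cap B(x,t))$, and let $m_*(t)$ be the same quantity for the rectifiable part of $E$. We claim that, for $0<\delta\le t$ and $B(x,t+\delta)\subset\Omega$,
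$$m(t)\le C\big(m(t+\delta)-m(t)\big)+Ct^n\delta^{2-n}+\varepsilon_0(t+\delta)^2,\tag{4}$$
and that the middle term can be omitted if $m_*(t)\le\delta^2/(2n^2)$.

*The grid.* Scale so that $\delta=1$. Put $Q=E\cap B(x,t)$ and $A=E\cap B(x,t+1)\setminus Q$. By Besicovitch–Federer, choose orthonormal coordinates in which the unrectifiable part of $Q$ has null projection on every coordinate plane. For $a$ uniformly distributed in $[0,1]^n$, call the hyperplanes $y_i\in a_i+\mathbb Z$ *walls*.

Almost surely no point of $Q$ lies on three walls, because projections of $Q$ to $\mathbb R^3$ have zero volume. The probability that some point of $Q$ lies on two walls is at most the sum of the areas of the coordinate projections of $Q$. This is at most $1/4$ if $m_*(t)\le1/(2n^2)$. Since $Q$ is compact, we can fix $\beta\in(0,1/4)$ such that, with probability at least $1/2$,

(∗) no point of $Q$ is within $\beta$ of three walls, nor of two walls if $m_*(t)\le 1/(2n^2)$.

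*The deformation.* Let $\gamma:\mathbb R\to\mathbb R$ satisfy $\gamma(s+1)=\gamma(s)+1$, with $\gamma(s)=s/(2\beta)$ on $[-\beta,\beta]$ and $\gamma=1/2$ on $[\beta,1-\beta]$. Set
$$G(y)=\big(a_i+\gamma(y_i-a_i)\big)_{i\le n},\qquad\varphi=\mathrm{id}+\chi\,(G-\mathrm{id}),$$
where $\chi$ is a 1-Lipschitz cutoff equal to 1 on $B(x,t)$ and 0 outside $B(x,t+1)$. Each coordinate moves by at most $1/2$. Under (∗), $\varphi(Q)$ lies in the 2-skeleton of a unit grid, so $H(\varphi(Q))\le Ct^n$. If $m_*(t)\le 1/(2n^2)$, it lies in the 1-skeleton and is null.

To estimate $\varphi(A)$, let $\ell(s)=1+1/\beta$ if $\operatorname{dist}(s,\mathbb Z)\le2\beta$, and $\ell(s)=1$ otherwise. A set of diameter $d\le\beta$ containing $y$ is mapped by $\varphi$ into a box with sides $2\ell(y_i-a_i)d$. This box is covered by $C\prod_i\ell(y_i-a_i)$ cubes of side $d$. Splitting $A$ into the finitely many Borel sets on which this product is constant, we get
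$$H(\varphi(A))\le C\int_A\prod_i\ell(y_i-a_i)\,dH(y).$$
The integrand has expectation $5^n$, whatever $\beta$ is. So some $a$ satisfies both (∗) and $H(\varphi(A))\le CH(A)$. Now (3) gives the claim.

*Upper bound.* By (4), there is $q=q(n)<1$ with
$$m(t)\le q\,m(s)+Cr^n(s-t)^{2-n}\qquad(r\le t<s\le2r).$$
Choose $\lambda<1$ with $q\lambda^{2-n}<1$ and iterate along $t_k=(2-\lambda^k)r$. The geometric series gives $m(r)\le Cr^2$.

*Lower bound.* Divide $B(x,r)\setminus B(x,r/2)$ into $N$ shells of equal width, and apply (4) to the lightest one:
$$m_*(r)\le \frac{r^2}{8n^2N^2}\quad\Longrightarrow\quad m(r/2)\le \frac{C_0}{N}\,m(r)+\varepsilon_0r^2,\tag{5}$$
with $C_0=C_0(n)$. Fix an integer $N_0\ge8C_0$, and put $\kappa=1/(8n^2N_0^2)$ and $\varepsilon_0=\kappa/8$. By (5), $m(r)\le\kappa r^2$ implies $m(r/2)\le\kappa(r/2)^2$. By iteration, the upper density at $x$ is then at most $4\kappa/\pi<1/4$. So the lower bound holds at almost every $x\in E$. These points are dense in $E$, so it holds at every $x\in E$.

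*Rectifiability.* At almost every point of the unrectifiable part, $m_*(r)=o(r^2)$. At such a point, (5) and the two bounds give $\kappa/4\le C/N+\kappa/8$ for every $N$, which is impossible. ∎

## 3. Limits

Two sets are *$\varepsilon$-close at $(x,r)$* if each point of either set that lies in $B(x,r/\varepsilon)$ is within $\varepsilon r$ of the other set. We write $A_k\to A$ if, for every $\varepsilon$, the sets $A_k$ and $A$ are eventually $\varepsilon$-close at $(0,1)$.

Let $E_k$ be $\varepsilon_k$-minimal in the open ball of radius $R_k$ about 0, where $\varepsilon_k\to0$ and $R_k\to\infty$. By Lemma 2, a subsequence of the measures $H|_{E_k}$ converges weakly to some $\mu$. We call $\mu$ a *limit measure*. It satisfies the bounds of Lemma 2, and the lower bound gives $E_k\to M:=\operatorname{spt}\mu$.

The class of limit measures is invariant under translation and rescaling. By a diagonal argument it is compact.

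**Lemma 3.** *Every limit measure equals $H|_M$, and $M$ is rectifiable and stationary. If $M$ is a polyhedral cone (a finite union of closed planar sectors with vertex 0), then $M$ is minimal.*

*Proof.* For $X\in C^1_c(\mathbb R^n;\mathbb R^n)$, apply (3) to $\mathrm{id}+tX$:
$$0\le t\int_{E_k}\operatorname{div}_{E_k}X\,dH+O(t^2)+O(\varepsilon_k).$$
So any varifold limit of the $E_k$ is stationary. By the lower bound and Allard's theorem, it is rectifiable.

Suppose that $M$ is a polyhedral cone, and fix $R'<R$. Take a Lipschitz map $\Pi:\mathbb R^n\to\mathbb R^n$ that fixes $M\cap B_{3R}$ pointwise and sends a neighborhood of it into $M$. We claim that, for any Lipschitz maps $\varphi_k$ equal to the identity outside $B_{R'}$,
$$\mu(B_R)\le\liminf_k H\big(\varphi_k(\Pi(E_k\cap B_R))\big).\tag{6}$$

Let $\Pi_s=\mathrm{id}+\chi(\Pi-\mathrm{id})$, where the cutoff $\chi$ is 1 on $B_R$ and 0 outside $B_{R+s}$, with $s<R$. On $E_k\cap B_{2R}$, the difference $\Pi-\mathrm{id}$ tends uniformly to 0. So for large $k$, the map $\Pi_s$ is $L$-Lipschitz on this set with $L$ independent of $s$, and it sends $E_k\setminus B_R$ outside $B_{R'}$. Applying (3) to $\varphi_k\circ\Pi_s$ gives
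$$H(E_k\cap B_R)\le H\big(\varphi_k(\Pi(E_k\cap B_R))\big)+L^2H(E_k\cap B_{R+s}\setminus B_R)+o(1).$$
Spheres about 0 are $\mu$-null, because $\mu\le CH|_M$. Letting $k\to\infty$ and then $s\to0$ proves (6). For a fixed $\varphi_k=\varphi$, it yields
$$\mu(B_R)\le H(\varphi(M\cap B_R)).\tag{7}$$

Next suppose that $\mu=\lambda H|_P$, where $P$ is a plane through 0 and $\lambda>0$. Then (7) with $\varphi=\mathrm{id}$ gives $\lambda\le1$. Suppose $\lambda<1$. Take $R=1$, take $R'^2>\max(\lambda,1-\lambda)$, and let $\Pi$ be the orthogonal projection to $P$. The compact set $\Pi(E_k\cap B_1)$ has area at most $\lambda\pi+o(1)$, so it misses an interior point of the disc $P\cap B_{R'}$. Let $\varphi_k$ push its part inside this disc to the boundary circle, radially from that point. Then (6) gives $\lambda\le1-R'^2$, a contradiction. So $\lambda=1$.

A general limit measure is rectifiable. At almost every point it therefore blows up to a limit measure $\lambda H|_P$, where $\lambda$ is its multiplicity. So the multiplicity is 1. The lower bound gives $H|_M\le C\mu$, and hence $\mu=H|_M$. Now (7) says that polyhedral limit cones are minimal. ∎

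Let $\mathcal L$ be the class of all these sets $M$, including $\emptyset$. It is compact. By Lemma 3, convergence of sets implies convergence of measures, both in $\mathcal L$ and for sequences $E_k$ as above.

We use a smoothed density ratio. With $w(z)=\frac3\pi(1-|z|^2)_+^2$ and $z=(y-x)/r$, set
$$\theta_A(x,r)=r^{-2}\int_Aw(z)\,dH(y),\qquad\text{so that}\qquad r\,\partial_r\theta_A=-r^{-2}\int_A(2w+z\cdot\nabla w)\,dH.$$
Both quantities pass to weak limits. For a cone with vertex $x$, $\theta_A(x,r)$ is the usual density. For $M\in\mathcal L$, stationarity tested with $w(z)z$ gives
$$r\,\partial_r\theta_M(x,r)=\frac{12}{\pi r^2}\int_M(1-|z|^2)_+\,|z^\perp|^2\,dH\ \ge0,\tag{8}$$
where $z^\perp$ is the component normal to $M$. We record three standard consequences for sets in $\mathcal L$.

**(M1)** As $r\to0$ and $r\to\infty$, $\theta_M(x,r)$ has limits $\Theta_M(x)\le\Theta_M(\infty)$, the second independent of $x$. If they are equal, then $z^\perp=0$. Testing with $g(z)z$ then gives $\int_M(2g+z\cdot\nabla g)\,dH=0$ for all $g\in C_c^1$, so $M$ is a cone about $x$. In particular, blow-ups and blow-downs of $M$ are cones in $\mathcal L$.

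**(M2)** Let $M_i\to M$ and $x_i\to x$. Then $\limsup\Theta_{M_i}(x_i)\le\Theta_M(x)$. If also $r_i\to0$ and $(M_i-x_i)/r_i\to M'$, then $\Theta_{M'}(\infty)\le\Theta_M(x)$. Both statements follow from (8) and $\theta_{M_i}(x_i,s)\to\theta_M(x,s)$. In particular $\Theta_M\ge1$ on $M$.

**(M3)** If $M_i\to M$ and $\Theta_M(x)=1$, then near $x$ the set $M$ is a smooth minimal surface, and the $M_i$ are eventually graphs over it that converge in $C^1$. This is Allard's regularity theorem.

## 4. Cones

Cones have vertex 0 unless stated otherwise. The *link* of a cone is its intersection with the unit sphere. Where a cone in $\mathcal L$ is smooth, its link is a geodesic.

**Lemma 4.** *(a) If $Z\in\mathcal L$ is a cone and $p\in Z\setminus\{0\}$, then each blow-up of $Z$ at $p$ is a plane or a Y with spine $\mathbb Rp$.*

*(b) Every nonempty $M\in\mathcal L$ with $\Theta_M(\infty)\le3/2$ is a plane or a Y.*

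*Proof.* (a) The blow-up is a cone, is invariant in the direction $p$, and has locally finite area. So it is $\mathbb R\times S$, where $S$ consists of $m$ rays with unit directions $v_1,\dots,v_m$. It is minimal by Lemma 3.

Suppose that $v_1,v_2$ make an angle $\alpha<120^\circ$, and let $e$ be their unit bisector. Define $\gamma$ on $S$ by mapping $[0,v_a]$ onto the broken line through $0,se,v_a$ for $a=1,2$, and fixing the rest. The resulting fork has length
$$2+s\big(1-2\cos(\alpha/2)\big)+O(s^2)<2$$
for small $s>0$. Consider $(t,y)\mapsto(t,\,y+\chi(t)(\gamma(y)-y))$, where $\chi$ is a 1-Lipschitz cutoff equal to 1 on $[-L,L]$ and 0 outside $[-L-1,L+1]$. This deformation saves area proportional to $L$ at a bounded cost, which contradicts minimality.

So $v_a\cdot v_b\le-1/2$ for $a\ne b$. Stationarity gives $\sum v_a=0$, and hence
$$0=\Big|\sum v_a\Big|^2\le m-\frac{m(m-1)}2 .$$
Thus either $m=2$ and we have a plane, or $m=3$ and we have a Y.

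(b) First let $M$ be a cone. If $\Theta_M(p)=3/2$ for some $p\neq0$, then $M$ is a cone about $p$ by (M1), and so is a Y by (a). Otherwise, by (a) and (M3), its link is a disjoint union of great circles. There is only one, since their number is $\Theta_M(\infty)$.

For general $M$, it follows that $\Theta_M(\infty)$ and all $\Theta_M(x)$, $x\in M$, lie in $\{1,3/2\}$. By (M1) we are done unless $\Theta_M(\infty)=3/2$ and $\Theta_M\equiv1$ on $M$.

In that case $M$ is a smooth properly embedded surface, and some blow-down sequence $M_i$ converges to a Y. Use coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$ in which the spine is $y=0$. By (M3), near $\{|t|\le1,\ |y|=1\}$ the surface $M_i$ consists of three graphs that are small in $C^1$. Choose a regular value $t_0\in(-1,1)$ of $t|_{M_i}$. Then $M_i\cap\{t=t_0,\ |y|\le1\}$ is a compact 1-manifold with exactly three boundary points. This is impossible. ∎

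**Lemma 5.** *(a) The link of a cone in $\mathcal L$ is a finite union of great circles and great circle arcs, which meet only at endpoints, in threes, at $120^\circ$. In particular the cone is minimal.*

*(b) If cones $Z_i\in\mathcal L$ converge to $Z$, then for large $i$ there are homeomorphisms $\psi_i$ of $\mathbb R^n$ with $\psi_i(0)=0$, $\psi_i(Z)=Z_i$ and $\operatorname{Lip}(\psi_i-\mathrm{id})\to0$.*

*(c) There is $\eta=\eta(n)\in(0,1)$ such that, on each ball $B(p,\eta|p|)$ with $p\ne0$, every cone in $\mathcal L$ agrees with a Y, a plane or $\emptyset$.*

*(d) The set $D$ of densities of cones in $\mathcal L$ has Lebesgue measure zero.*

*Proof.* Let $Z_i\to Z$, with links $K_i$ and $K$. Call a point of a link a *junction* if the cone has density $3/2$ there.

Distinct junctions $p_i,q_i\in K_i$ cannot converge to the same point $p$. Otherwise, consider a limit of $(Z_i-p_i)/|q_i-p_i|$. By (M2) and Lemma 4, it is a plane or a Y. By (M2) again, it has density at least $3/2$ on $\mathbb Rp$ and at a unit vector orthogonal to $p$. This is impossible.

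(a) Taking $Z_i=Z$, we see that $K$ has finitely many junctions. By (M3), the rest of $K$ consists of disjoint great circles and of arcs that end at junctions. Their lengths are bounded below, so there are finitely many. Lemma 4(a) describes the junctions, and Lemma 3 gives minimality.

(b) Away from the junctions of $K$, the links $K_i$ converge to $K$ as $C^1$ graphs. So in a small spherical cap about a junction $p$, $K_i$ is a finite trivalent graph with three ends on the boundary. It therefore has an odd number of junctions there. These converge to $p$, so there is exactly one, and it is joined to the three ends by geodesics.

Subdivide $K$, with nodes $p_a$ that include the junctions, into a simple graph whose edges are shorter than 1. We have shown that $K_i$ is the geodesic realization of the same graph, with nodes $p_a^i\to p_a$. Let $\lambda_a$ be the function on $Z$ that is linear on the sector over each edge, with $\lambda_a(p_b)=\delta_{ab}$. It is Lipschitz. Extend it to a Lipschitz function on $\mathbb R^n$, and take
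$$\psi_i=\mathrm{id}+\sum_a\lambda_a\,(p_a^i-p_a).$$

(c) By the description in (b), each unit vector has a fixed neighborhood in which $Z_i$ agrees, for large $i$, with a Y, a plane or $\emptyset$. Compactness of $\mathcal L$ and of the sphere gives a uniform $\eta$.

(d) For a finite graph $\Gamma$, consider
$$L_\Gamma\big((p_a)_a\big)=\sum_{ab\in\Gamma}\operatorname{dist}_{S^{n-1}}(p_a,p_b).$$
This function is smooth on the open set where adjacent nodes are neither equal nor antipodal. A subdivided link is a critical point, because the unit tangents at each node sum to zero. The critical value is $2\pi\Theta_Z(0)$. There are countably many graphs, so Sard's theorem gives the result. ∎

## 5. Density, and approximation at every scale

Given $\theta_0\ge1$, a *model* is $\emptyset$, a plane, a Y, or a translate of a cone in $\mathcal L$ of density $\theta_0$.

Let $E$ be as in Theorem A, with $x_0=0$. By Lemma 1, if $x_k\to0$ and $r_k\to0$, then a subsequence of $(E-x_k)/r_k$ converges to an element of $\mathcal L$.

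**Lemma 6.** *The limit $\theta_0=\lim_{r\to0}\theta_E(0,r)$ exists, and the blow-up limits of $E$ at 0 are minimal cones of density $\theta_0$. Every limit $M$ of $(E-x_k)/r_k$, with $x_k\to0$ and $r_k\to0$, is a model.*

*Proof.* Fix $c\notin D$. We claim that, for $|x|$ and $r$ small depending on $c$,
$$\theta_E(x,r)=c\quad\Longrightarrow\quad\partial_r\theta_E(x,r)>0 .$$
Otherwise, rescaling a sequence of counterexamples gives $M'\in\mathcal L$ with $\theta_{M'}(0,1)=c$ and $\partial_r\theta_{M'}(0,1)\le0$. By (8), $z^\perp=0$ almost everywhere on $M'\cap B_1$. So $\theta_{M'}(0,\cdot)$ is constant on $(0,1]$, and $c=\Theta_{M'}(0)\in D$, a contradiction.

Consequently, for small $|x|$ and $r$,
$$\theta_E(x,r)<c\quad\Longrightarrow\quad\theta_E(x,s)<c\ \text{ for all }s\le r.\tag{9}$$
The complement of $D$ is dense, so the lower and upper limits of $\theta_E(0,r)$ coincide. By (M1) and Lemma 5(a), all blow-up limits at 0 are minimal cones of density $\theta_0$. Hence also $H(E\cap B_r)/(\pi r^2)\to\theta_0$.

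If $x_k/r_k$ has a bounded subsequence, then $M$ is a translate of such a cone. Otherwise, pass to a subsequence along which $E/|x_k|\to Z$ and $x_k/|x_k|\to p$. By Lemma 4(a), $\Theta_Z(p)\le3/2$.

Given $c>3/2$ outside $D$, choose $s$ with $\theta_Z(p,s)<c$. Then $\theta_E(x_k,s|x_k|)<c$ for large $k$. Since $r_k/|x_k|\to0$, (9) gives $\theta_M(0,R)\le c$ for every $R$. So $\Theta_M(\infty)\le3/2$, and Lemma 4(b) applies. ∎

## 6. The parametrization

Fix $\theta_0$. Small constants in this section may depend on $n$ and $\theta_0$. Call $\varphi:\mathbb R^n\to\mathbb R^n$ a *$\delta$-map at $(x,r)$* if
$$r^{-1}|\varphi(x)-x|+\operatorname{Lip}(\varphi-\mathrm{id})\le\delta .$$
For $\delta<1$, such a map is a bi-Lipschitz homeomorphism of $\mathbb R^n$. It moves each point $y$ by at most $\delta\max(r,|y-x|)$.

**Lemma 7 (matching).** *For each $\delta>0$ there is $\varepsilon>0$ with the following property. If two models $M,M'$ are $\varepsilon$-close at $(x,r)$, then $M=\psi^{-1}(M')$ on $B(x,10r)$ for some $\delta$-map $\psi$ at $(x,r)$.*

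*Proof.* Take $(x,r)=(0,1)$. We claim that every sequence of models $M_i$ has a subsequence of the following form: there are a model $M$ and $o(1)$-maps $\psi_i$ such that, on each fixed ball, $M_i=\psi_i(M)$ for large $i$.

For planes and Y's, use isometries, after discarding any spines and sheets that leave every bounded set. For translated cones with bounded vertices, use Lemma 5(b). If the vertices tend to infinity, Lemma 5(c) reduces us to the first case.

Now let $M_i$ and $M_i'$ be $(1/i)$-close. Along a subsequence, the claim applies to both with the same limit $M$. Then $\psi_i'\circ\psi_i^{-1}$ is as required for large $i$. ∎

**Lemma 8 (averaging).** *There is $\delta_0>0$ with the following property. Let $M$ be a model, $A$ a set, and $\varphi,\varphi_1,\dots,\varphi_m$ be $\delta_0$-maps at $(x,r)$. Suppose that, on $B(x,4r)$, we have $A=\varphi_j^{-1}(M)$ for each $j$, and $\varphi(z)$ is always a convex combination of the $\varphi_j(z)$. Then $A=\varphi^{-1}(M)$ on $B(x,2r)$.*

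*Proof.* Take $(x,r)=(0,1)$. The *strata* of $M$ are the connected components of the level sets of $\Theta_M$ on $M$. They have dimension 2 for density 1, dimension 1 for density $3/2$, and dimension 0 for a vertex of density $\theta_0>3/2$. Each stratum $F$ is open in its affine hull, and $\partial F=\overline F\setminus F$ is a union of lower-dimensional strata.

*Step 1: the map $\sigma_j=\varphi_j\circ\varphi_1^{-1}$ keeps each $y\in M\cap B_3$ in its stratum $F$.*

We have $\sigma_j^{-1}(M)=M$ on $B_{3.9}$. An $L$-bi-Lipschitz map changes densities by a factor of at most $L^4$. So for small $\delta_0$, the map $\sigma_j$ preserves $\Theta_M$ on $B_{3.8}$. This settles the case $\dim F=0$.

If $\dim F>0$, move $y$ a distance $1/2$ straight away from a vertex of $M$. By Lemma 5(c), $M$ is a plane or a Y within distance $\eta/2$ of the new point. If it is a Y and $\dim F=2$, move a further $\eta/4$ straight away from the spine. This gives a path in $F\cap B_{3.8}$ from $y$ to a point $y'$ such that $B(y',\eta/8)$ meets no other stratum of the same dimension.

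The image of this path under $\sigma_j$ lies in a single stratum of that dimension. That stratum contains $\sigma_j(y')\in B(y',\eta/8)$, so it is $F$.

*Step 2: the map $\sigma=\varphi\circ\varphi_1^{-1}$ preserves $M$ on $B_{2.5}$.*

Let $u=\chi(\sigma-\mathrm{id})$, where $\chi$ is a cutoff equal to 1 on $B_{2.5}$ and 0 outside $B_3$. For small $\delta_0$ we have $\operatorname{Lip}u<1$, so the maps $\Phi_t=\mathrm{id}+tu$, $0\le t\le1$, are homeomorphisms of $\mathbb R^n$. By Step 1, they send each stratum into its affine hull.

We show by induction on $\dim F$ that $\Phi_t(F)=F$. By induction, $\Phi_t(\partial F)=\partial F$. So for $y\in F$ the path $t\mapsto\Phi_t(y)$ never meets $\partial F$, and stays in $F$. The set $\Phi_t(F)$ is open in $F$ by invariance of domain. It is closed in $F$ because it equals $F\cap\Phi_t(\overline F)$. Hence it is $F$.

Thus $\sigma^{-1}(M)=M$ on $B_{2.5}$. It follows that $\varphi^{-1}(M)=\varphi_1^{-1}(M)=A$ on $B_2$. ∎

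**Proposition 9.** *Put $r_k=10^{-k}$. For each $\tau\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $A$ be closed. Suppose that, for all $x\in B_4$ and $k\ge0$, $A$ is $\varepsilon$-close at $(x,r_k)$ to a model $M(x,k)$, and that $M(x,0)=Z$ does not depend on $x$. Then there is a homeomorphism $f$ of $\mathbb R^n$ satisfying (2), with $f(Z)=A$ on $B_3$.*

*Proof.* We choose a constant $\Lambda=\Lambda(n)$, then a small $\delta$, and then $\varepsilon$. We construct homeomorphisms $g_k$ such that the sets $Z_0=Z$ and $Z_{k+1}=g_k(Z_k)$ satisfy:

$(I_k)$ For each $x\in B_{3+r_k}$ there is a $\Lambda\delta$-map $\varphi$ at $(x,r_k)$, called a *chart*, with $Z_k=\varphi^{-1}(M(x,k))$ on $B(x,r_k)$.

For $k=0$, take the identity.

*Definition of $g_k$.* Assume $(I_k)$, and put $r=r_{k+1}$. Take a partition of unity $(\chi_j)$ on $\mathbb R^n$ with $\operatorname{spt}\chi_j\subset B(x_j,r)$, $\operatorname{Lip}\chi_j\le C/r$, and overlap at most $C$. For $x_j\in B_{3+r_k}$, let $\varphi_j$ be the chart at $x_j$. Summing over these $j$, set
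$$g_k=\mathrm{id}+\sum_j\chi_j\,(\varphi_j-\mathrm{id}).$$
With $\alpha=C\Lambda\delta$, which we take small, we have
$$|g_k-\mathrm{id}|\le\alpha r_k,\qquad\operatorname{Lip}(g_k-\mathrm{id})\le\alpha.\tag{10}$$

*Proof of $(I_{k+1})$.* Fix $x\in B_{3+r}$. Put $M=M(x,k+1)$ and $J=\{j:|x_j-x|\le5r\}$. For $j\in J$ we have $x_j\in B_{3+r_k}$. The models $M(x_j,k)$ and $M$ are $20\varepsilon$-close at $(x,r)$, because both are close to $A$. Lemma 7 gives $\delta$-maps $\psi_j$ at $(x,r)$ with $M(x_j,k)=\psi_j^{-1}(M)$ on $B(x,10r)$. Hence
$$Z_k=(\psi_j\circ\varphi_j)^{-1}(M)\quad\text{on }B(x,4r).$$
Set
$$v=\sum_{j\in J}\chi_j\,(\psi_j-\mathrm{id})\circ\varphi_j .$$
On $B(x,4r)$ we have $g_k+v=\sum_{j\in J}\chi_j\,\psi_j\circ\varphi_j$. The maps $g_k+v$ and $\psi_j\circ\varphi_j$ are $C\Lambda\delta$-maps at $(x,r)$. So Lemma 8 gives $Z_k=(g_k+v)^{-1}(M)$ on $B(x,2r)$. Therefore $Z_{k+1}=\varphi^{-1}(M)$ on $B(x,r)$, where
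$$\varphi=(g_k+v)\circ g_k^{-1}=\mathrm{id}+v\circ g_k^{-1}.$$

The key point is that the size of $v$ does not depend on $\Lambda$. Once $\Lambda\delta$ is small, each $\varphi_j$ with $j\in J$ is 2-Lipschitz and maps $\operatorname{spt}\chi_j$ into $B(x,7r)$. Hence $|v|\le7\delta r$ and $\operatorname{Lip}v\le C_1\delta$, with $C_1=C_1(n)$. Also $g_k^{-1}$ is 2-Lipschitz. So $(I_{k+1})$ holds with $\Lambda=7+2C_1$.

*The limit map.* By (10), the maps $f_k=g_{k-1}\circ\dots\circ g_0$, with $f_0=\mathrm{id}$, converge to a map $f$, and $|f-f_k|\le2\alpha r_k$. Given $d=|x-y|>0$, let $k\ge0$ be minimal with $5^{-k}\le d$. Then $r_k\le2^{-k}d\le(1-\alpha)^kd$, so
$$(1-4\alpha)(1-\alpha)^kd\le|f(x)-f(y)|\le(1+4\alpha)(1+\alpha)^kd .$$
Here $k=0$ if $d\ge1$, and $k\le1+\log_5(1/d)$ otherwise. This gives (2) for small $\alpha$. Being continuous, injective and proper, $f$ is a homeomorphism of $\mathbb R^n$.

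Finally, let $x\in B_3$. The sets $Z_k$ and $f(Z)$ are within Hausdorff distance $2\alpha r_k$ of each other. If $x\in A$, then $M(x,k)$ passes within $\varepsilon r_k$ of $x$, and the chart at $x$ gives $\operatorname{dist}(x,f(Z))\le2r_k$. If $x\in f(Z)$, then $M(x,k)$ passes within $3\alpha r_k$ of $x$, so $\operatorname{dist}(x,A)\le r_k$. Letting $k\to\infty$ shows that $f(Z)=A$ on $B_3$. ∎

**Proof of Theorem A.** Take $x_0=0$. Lemma 6 gives the density and the statement about blow-ups. Let $\varepsilon\le1/4$ be as in Proposition 9.

By Lemma 6 and compactness, $E$ is $\varepsilon$-close at $(x,s)$ to a model whenever $|x|$ and $s$ are small enough. Likewise, for small $r$, the set $E/r$ is $(\varepsilon/2)$-close at $(0,1)$ to some blow-up limit $Z$. It is then $\varepsilon$-close to $Z$ at $(x,1)$ for all $x\in B_4$. Apply Proposition 9 to the closure of $E/r$. ∎

## 7. Mumford–Shah minimal sets

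Let $E\subset\mathbb R^3$ be closed. A *competitor* is a closed set $F$ that equals $E$ outside some ball $B$ and separates any two points outside $B\cup E$ that $E$ separates. The set $E$ is *MS-minimal* if $H(E\setminus F)\le H(F\setminus E)$ for every competitor. A *T* is the cone from the center of a regular tetrahedron over its edges.

**Theorem B** [D09, Theorem 1.9]. *If $E\subset\mathbb R^3$ is MS-minimal, then the support $E^*$ of $H|_E$ is empty, a plane, a Y or a T.*

Like David, we use Taylor's classification [Ta]: the nonempty reduced minimal cones in $\mathbb R^3$ are the planes, the Y's and the T's. Caselli and Lihn [CL] recently extended Theorem B to Almgren minimal sets, using David's regularity theory.

*Proof.* Comparison with $(E\setminus B)\cup\partial B$ shows that $E$ has locally finite measure.

Let $\varphi$ be Lipschitz, equal to the identity outside $B$, with $\varphi(B)\subset B$. For a component $\Omega$ of $\mathbb R^3\setminus E$, the degree $\deg(\varphi,\Omega,\cdot)$ is locally constant off $\varphi(E)$, and it equals $1_\Omega$ outside $B\cup E$. So $\varphi(E)$ is a competitor. Thus $E^*$ is 0-minimal, and $E^*\in\mathcal L$.

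By Lemma 4(b), Lemma 5(a) and the classification, we may assume that some blow-down sequence $E_i=E^*/R_i$ converges to a tetrahedral cone $T$. By (M1), it suffices to find a point of some $E_i$ with the density of $T$.

The components of $\mathbb R^3\setminus T$ are
$$S_j=\{y:\ y\cdot a_j>y\cdot a_l\text{ for all }l\ne j\},$$
where the unit vectors $a_1,\dots,a_4$ are the vertices of a regular tetrahedron $\Delta$. Let $\Omega_j$ be the component of $\mathbb R^3\setminus E_i$ containing $a_j$. For large $i$, it contains any given compact subset of $S_j$.

*The $\Omega_j$ are distinct.* By (M3), near a point of the face between $S_j$ and $S_l$, the set $E_i$ is a smooth disc with $\Omega_j$ on one side and $\Omega_l$ on the other. If $\Omega_j=\Omega_l$, deleting from $E_i$ a small open ball centered on this disc merges no components. The same holds for $E/R_i$, because a relatively closed $H$-null set does not disconnect a domain in $\mathbb R^3$. This contradicts MS-minimality.

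*The picture near $\partial\Delta$.* Fix $p\in\partial\Delta$. By (M2) and Lemma 4, every subsequential limit of $(E_i-x_i)/s_i$, with $x_i\to p$ and $s_i\to0$, is empty, a plane or a Y. So for a small $\rho=\rho(p)<1/3$ and all large $i$, Proposition 9 applies to $(E_i-p)/\rho$, with $Z=(T-p)/\rho$ and $\tau=1/10$. We also take $\rho$ so small that $T$ agrees on $B(p,4\rho)$ with a cone about $p$.

We obtain a homeomorphism $f$ that moves points by at most $\rho/10$, with $f(T)=E_i$ on $B(p,3\rho)$. Then $B(p,\rho)\setminus E_i$ is covered by the sets $f(S_j\cap B(p,2\rho))$ for which $p\in\overline{S_j}$. Each of these is connected, avoids $E_i$, and meets a fixed compact subset of $S_j$. So it lies in $\Omega_j$.

Cover $\partial\Delta$ by the interiors of finitely many such balls $B(p,\rho)$, and fix a large $i$. Let $F_j=\overline{\Omega_j}$ for $j\le3$, and let $F_4$ be the closure of the union of all the other components. These four closed sets cover $\Delta$. We have $y\cdot a_j\ge0$ on $\overline{S_j}$, and $y\cdot a_j=-1/3$ on the face of $\Delta$ opposite $a_j$. So $F_j$ misses that face.

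*Conclusion.* By the Knaster–Kuratowski–Mazurkiewicz lemma, four closed sets with these properties have a common point $x$. Every neighborhood of $x$ meets at least four components of $\mathbb R^3\setminus E_i$, so $x\in E_i$. The proof of Theorem A used only (3), so it applies to $E_i$ at $x$. The cone it provides cannot be a plane or a Y, whose complements have at most three components. It is therefore a T, as required. ∎
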